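# The PageRank mixing trichotomy for all chains with cutoff and for digraphs with infinite-variance in-degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo and Quattropani proved a mixing trichotomy for the PageRank surfer on two models of random digraphs with bounded prescribed degrees. We show that, for the worst-case distance, the trichotomy holds for every sequence of finite Markov chains with cutoff at a diverging time. This follows from a non-asymptotic inequality that is uniform in the restart rate, the restart law and time. We also characterize when the trichotomy holds uniformly in the starting point. We then prove the uniform version, with explicit error bounds and the profile at the critical time, for the directed configuration model whose in-degrees have only a bounded moment of order $1+\eta$.

## 1. Previous and new results

Let $P$ be a transition matrix on a finite set, with a stationary law $\pi$. For $\alpha\in(0,1]$ and a probability vector $\lambda$, set
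$$\beta=1-\alpha,\qquad P_{\alpha,\lambda}(x,y)=\beta P(x,y)+\alpha\lambda(y).$$
This is the PageRank surfer. Its stationary law is $\pi_{\alpha,\lambda}=\sum_{k\ge0}\alpha\beta^k\lambda P^k$. With $\|\cdot\|$ denoting total variation distance, put
$$D^x(t)=\|P^t(x,\cdot)-\pi\|,\qquad D^x_{\alpha,\lambda}(t)=\|P^t_{\alpha,\lambda}(x,\cdot)-\pi_{\alpha,\lambda}\|.$$
Let $d(t)$ and $d_{\alpha,\lambda}(t)$ be the maxima over $x$. Non-integer times are rounded down.

A sequence of chains has *cutoff at $T=T_n$* if $d(sT)\to\mathbf 1_{s<1}$ for all positive $s\neq1$. It has *uniform cutoff* if $D^x(sT)$ has this limit uniformly in $x$.

We use two random digraphs on $n$ vertices.

- In the *directed configuration model* (DCM), vertex $v$ has $d_v^+$ tails and $d_v^-$ heads. The $m$ tails are matched to the $m$ heads by a uniform bijection $\omega$. Loops and multiple edges are kept.
- In the *out-configuration model* (OCM), each $v$ independently chooses a uniform set of $d_v^+$ out-neighbours.

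In both models $P$ is the simple random walk. Set $p(v)=d_v^-/m$ in the DCM and $p(v)=1/n$ in the OCM. Let $Z_1,Z_2,\dots$ be independent copies of $\log d_V^+$, where $V\sim p$. Write $H$ and $\sigma^2$ for their mean and variance, and put
$$T=\frac{\log n}{H},\qquad w=\frac{\sigma\sqrt T}{H}.$$

### What was known

Caputo and Quattropani [1, Theorem 2] assume that all prescribed degrees lie between $2$ and a constant, that $\alpha\to0$, and that $\alpha T\to\gamma$. For each fixed $s>0$ they prove the following limits, in probability and uniformly in $x$ and $\lambda$.

- **(S1)** If $\gamma=0$ and $s\ne1$, then $D^x_{\alpha,\lambda}(sT)\to\mathbf 1_{s<1}$.
- **(S2)** If $0<\gamma<\infty$ and $s\ne\gamma$, then $D^x_{\alpha,\lambda}(s/\alpha)\to e^{-s}\mathbf 1_{s<\gamma}$.
- **(S3)** If $\gamma=\infty$, then $D^x_{\alpha,\lambda}(s/\alpha)\to e^{-s}$.

Similar trichotomies are known for particular dynamic random graphs [6, 7]. For lazy reversible chains with cutoff, Vial and Subramanian [5] proved a trichotomy for a different quantity, the perturbation $\|\pi_{\alpha,\lambda}-\pi\|$ of the stationary law. They suggested that cutoff is the property underlying such results.

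For the walk without restarts, Bordenave, Caputo and Salez proved uniform cutoff at $T$ in both models [2, 3]. In the bounded-degree DCM they also found a Gaussian profile when $w\gg\log\log n$. Cai, Caputo, Perarnau and Quattropani [4] extended the DCM cutoff to in-degrees with a bounded moment of order $2+\eta$, and remarked that the profile extends as well. To my knowledge this is the weakest moment assumption treated so far. It excludes in-degree tail indices in $(1,2]$, whereas the index reported for the web graph is about $1.1$ (see [4, §1.4]).

### Results for arbitrary chains

No reversibility or laziness is assumed.

**Theorem 1.** Let $0\le a<b$ be integers, let $\varepsilon\in[0,1/2]$, and suppose $d(b)\le\varepsilon$. The following hold for all $\alpha$, $\lambda$ and integers $t\ge0$.

(i) If $d(a)\ge1-\varepsilon$, then
$$\big|d_{\alpha,\lambda}(t)-\beta^td(t)\big|\le 3\,\frac{b-a}{a+2}+3\sqrt\varepsilon .$$

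(ii) If $D^x(a)\ge1-\varepsilon$, then
$$\big|D^x_{\alpha,\lambda}(t)-\beta^tD^x(t)\big|\le\beta^t\big(\alpha(b-a)+2\varepsilon\big).$$

The first term in (i) is optimal up to a constant factor (Section 3).

For nonnegative vectors, define the *overlap* $\operatorname{ov}(\mu,\psi)=\sum_y\min\{\mu(y),\psi(y)\}$. Set
$$\Omega_x(\alpha)=\sum_{j,k\ge0}\alpha^2\beta^{j+k}\operatorname{ov}\big(P^j(x,\cdot),P^k(x,\cdot)\big).$$

**Theorem 2.** For every chain, every $x$ and every $\alpha$,
$$\tfrac12\Omega_x(\alpha)\le\sup_{\lambda,t}\big|D^x_{\alpha,\lambda}(t)-\beta^t\big|\le2\sqrt{\Omega_x(\alpha)}.$$

**Corollary 3.** Consider any sequence of finite chains and any $T=T_n\to\infty$.

(a) Statements (S1)–(S3) hold for $d_{\alpha,\lambda}$, uniformly in $\lambda$, if and only if there is cutoff at $T$.

(b) Statements (S1) and (S2) hold uniformly in $x$ and $\lambda$ if and only if there is uniform cutoff at $T$.

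(c) For a given sequence $\alpha\to0$, the conclusion of (S3) holds uniformly in $x$ and $\lambda$ if and only if $\max_x\Omega_x(\alpha)\to0$.

Thus every cutoff theorem yields a PageRank trichotomy. Examples include random regular graphs [8], preferential attachment graphs [9] and Chung–Lu digraphs [10].

### Results for random digraphs

Fix constants $\Delta$, $C_0$ and $\eta\in(0,1]$. Assume that
$$2\le d_v^+\le\Delta\ \text{ for all }v,\qquad\text{and, in the DCM,}\quad\sum_v(d_v^-)^{1+\eta}\le C_0n.\tag{H}$$
In-degrees may be zero. Put $S_t=Z_1+\dots+Z_t$ and $F(t)=\mathbb P(S_t\le\log n)$, with $F(t)=1$ for $t<0$. Let $\bar\Phi$ be the standard Gaussian tail function. "With high probability" (w.h.p.) means with probability tending to $1$.

**Theorem 4.** Assume (H) and fix $A\ge1$. There are a constant $C$ and an integer $0\le g\le C\log\log n$ with the following property in both models. W.h.p. $\pi$ is unique and, simultaneously for all $x$, $\alpha$, $\lambda$ and integers $t\ge0$:

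(a) $\displaystyle F(t+g)-(\log n)^{-A}\le D^x(t)\le F(t-g)+(\log n)^{-A}$.

(b) $\displaystyle\big|d_{\alpha,\lambda}(t)-\beta^td(t)\big|\le C\sqrt{\frac{\log\log n}{\log n}}$.

(c) $\displaystyle\big|D^x_{\alpha,\lambda}(t)-\beta^tD^x(t)\big|\le C\alpha\log\frac2\alpha+C\sqrt{\frac{\log\log n}{\log n}}$.

(d) If $\sigma>0$, then $\displaystyle\Big|D^x_{\alpha,\lambda}(t)-\beta^t\,\bar\Phi\Big(\frac{t-T}{w}\Big)\Big|\le C\alpha\log\frac2\alpha+C\,\frac{\log\log n}{w}$.

Part (a) gives uniform cutoff at $T$. It lowers the moment assumption of [4] from $2+\eta$ to $1+\eta$, and so covers every tail index greater than $1$. Parts (a) and (c) imply (S1)–(S3) under (H), and therefore contain the main theorem of [1].

Part (d) resolves the critical time $s=\gamma$, which is excluded in (S2). If $\alpha T\to\gamma<\infty$ and $w\gg\log\log n$, then for fixed $z$,
$$D^x_{\alpha,\lambda}(T+zw)\to e^{-\gamma}\bar\Phi(z)$$
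in probability, uniformly in $x$ and $\lambda$. For $0<\varepsilon<e^{-\gamma}$, the $\varepsilon$-mixing time of the surfer is therefore $T+w\bar\Phi^{-1}(\varepsilon e^\gamma)+o_{\mathbb P}(w)$.

The term in $\alpha$ in (c) is necessary up to its logarithm. Indeed, for $t=0$ and $\lambda=\delta_x$, the left side of (c) is at least $\alpha-\pi(x)$. I do not claim that the rates in $n$ are optimal.

**Credit for methods.** Identity (1) below is from [1]. Reduction to starting points with tree-like neighbourhoods is from [8]. The weight-truncated exploration and the proxy $pP^h$ for $\pi$ are from [2, 3]. The new ingredients are the overlap arguments of Section 2 and the smoothing estimate of Lemma 8. The proofs use no result from these papers.

## 2. Arbitrary chains

Write $|\psi|$ for the $\ell^1$ norm of a vector. Overlap is monotone, concave and subadditive in each argument. It does not decrease when $P$ is applied to both arguments. For probability vectors it equals one minus the total variation distance.

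Put
$$\rho_t=\pi_{\alpha,\lambda}P^t,\qquad o_t(x)=\operatorname{ov}(P^t(x,\cdot),\rho_t).$$
Then $o_t(x)$ is nondecreasing in $t$. If $\psi$ has sum zero, then $\psi P_{\alpha,\lambda}=\beta\psi P$. Applying this to $\delta_x-\pi_{\alpha,\lambda}$ gives
$$D^x_{\alpha,\lambda}(t)=\beta^t\|P^t(x,\cdot)-\rho_t\|=\beta^t(1-o_t(x)).\tag{1}$$

We record three more facts. First, if $d(b)\le\varepsilon$, splitting the series $\rho_t=\sum_k\alpha\beta^k\lambda P^{t+k}$ at $t+k=b$ gives
$$\|\rho_t-\pi\|\le\alpha(b-t)_++\varepsilon.\tag{2}$$
Second, $\pi_{\alpha,\lambda}\ge\beta\pi_{\alpha,\lambda}P$ entrywise, so
$$\rho_t\ge\beta^k\rho_{t+k}.\tag{3}$$
Third, $\sum_{k\le t}\alpha\beta^k\le1$ implies
$$\alpha\beta^t\le1/(t+1).\tag{4}$$

**Lemma 5.** Let $\psi$ be a nonnegative vector, let $\mu^i$ be probability vectors, and let $c_i\ge0$ sum to $1$. With $\wedge$ denoting the entrywise minimum,
$$\Big(\sum_ic_i\operatorname{ov}(\mu^i,\psi)\Big)^2\le|\psi|\sum_{i,j}c_ic_j\,|\mu^i\wedge\mu^j\wedge\psi|.$$

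*Proof.* On the support of $\psi$, let $f_i=(\mu^i\wedge\psi)/\psi\in[0,1]$. Apply Cauchy–Schwarz to $\int\sum_ic_if_i\,d\psi$ and use $f_if_j\le f_i\wedge f_j$. ∎

### Proof of Theorem 1

Let $\ell=b-a$. For $t\ge a$, (2) gives $\|\rho_t-\pi\|\le\alpha\ell+\varepsilon$. By (1), the left sides of (i) and (ii) are then at most $\beta^t(\alpha\ell+\varepsilon)$. Together with (4), this proves both claims for $t\ge a$. Assume from now on that $t<a$.

*(ii).* By monotonicity and (2),
$$o_t(x)\le o_a(x)\le1-D^x(a)+\|\rho_a-\pi\|\le\alpha\ell+2\varepsilon.$$
Hence $1-o_t(x)$ and $D^x(t)$ both lie in $[1-\alpha\ell-2\varepsilon,\,1]$. Now apply (1).

*(i).* Choose $x_0$ with $D^{x_0}(a)\ge1-\varepsilon$, and set $\mu_j=P^j(x_0,\cdot)$. If $i\le a$ and $j\ge i+\ell$, then
$$\operatorname{ov}(\mu_i,\mu_j)\le\operatorname{ov}(\mu_a,\mu_{a+j-i})\le1-D^{x_0}(a)+d(b)\le2\varepsilon.\tag{5}$$

Let $K=\lfloor(a-t)/\ell\rfloor+1$, and put $\mu^i=\mu_{t+i\ell}$ for $0\le i<K$. All these times are at most $a$, so $\operatorname{ov}(\mu^i,\pi)\le\varepsilon$. Also $K\ell\ge a-t+1$ and $b-t\le2K\ell$.

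Let $\psi=(\rho_t-\pi)_+$. By (2), $|\psi|\le\min\{1,\,2\alpha K\ell+\varepsilon\}$. Let $s$ be the average of the $K$ numbers $\operatorname{ov}(\mu^i,\psi)$. Lemma 5 and (5) give $s^2\le|\psi|(s/K+2\varepsilon)$, so $s\le|\psi|/K+\sqrt{2\varepsilon}$.

Since $\rho_t\le\pi+\psi$, some $i$ satisfies $\operatorname{ov}(\mu^i,\rho_t)\le\varepsilon+s$. This $\mu^i$ is a convex combination of rows of $P^t$. By concavity,
$$\min_xo_t(x)\le\varepsilon+s\le\min\{1/K,\,2\alpha\ell\}+2\varepsilon+\sqrt{2\varepsilon}.$$
The same bound holds for $1-d(t)$, which is at most $\varepsilon$. By (4),
$$\beta^t\min\{1/K,\,2\alpha\ell\}\le\min\Big\{\frac{\ell}{a-t+1},\frac{2\ell}{t+1}\Big\}\le\frac{3\ell}{a+2}.$$
Since $2\varepsilon+\sqrt{2\varepsilon}\le3\sqrt\varepsilon$, the claim follows from (1). ∎

### Proof of Theorem 2

Write $\mu_j=P^j(x,\cdot)$. By (1), the supremum in the theorem equals $\sup_{\lambda,t}\beta^to_t(x)$.

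By (3) and monotonicity, $\operatorname{ov}(\mu_{t+k},\rho_t)\ge\beta^ko_t(x)$. Apply Lemma 5 to the vectors $\mu_{t+k}$, with $c_k=\alpha\beta^k$ and $\psi=\rho_t$. Since $\sum_k\alpha\beta^{2k}\ge1/2$,
$$\tfrac14o_t(x)^2\le\sum_{j,k}\alpha^2\beta^{j+k}\operatorname{ov}(\mu_{t+j},\mu_{t+k}).$$
After multiplication by $\beta^{2t}$, the right side is at most $\Omega_x(\alpha)$. This proves the upper bound.

For the lower bound take $\lambda=\delta_x$. Concavity gives $o_j(x)\ge\sum_i\alpha\beta^i\operatorname{ov}(\mu_j,\mu_{j+i})$. Therefore
$$\Omega_x(\alpha)\le2\sum_j\alpha\beta^{2j}o_j(x)\le2\sup_j\beta^jo_j(x).\qquad∎$$

### Proof of Corollary 3

Under cutoff, a diagonal argument gives integers $a<b$, both asymptotic to $T$, and $\varepsilon\to0$ such that $d(a)\ge1-\varepsilon$ and $d(b)\le\varepsilon$. Theorem 1(i) then gives (S1)–(S3) for $d_{\alpha,\lambda}$.

Under uniform cutoff we can also require $\min_xD^x(a)\ge1-\varepsilon$. If $\alpha T$ is bounded, then $\alpha(b-a)\to0$, so Theorem 1(ii) gives (S1) and (S2).

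For the converses in (a) and (b), take $\lambda=\pi$ in (S1) and note that $D^x_{\alpha,\pi}(t)=\beta^tD^x(t)$.

Finally, $D^x_{\alpha,\lambda}$ is monotone with values in $[0,1]$, and $e^{-s}$ decreases continuously from $1$ to $0$. So the uniform conclusion of (S3) is equivalent to $\sup_{x,\lambda,t}|D^x_{\alpha,\lambda}(t)-\beta^t|\to0$. Theorem 2 gives (c). ∎

The next lemma handles large restart rates on digraphs.

**Lemma 6.** Suppose that sets $R_0,\dots,R_r$ satisfy $P^k(x,R_k)\ge1-\varepsilon$, and that each state lies in at most $M$ of them. Then for all $\alpha$, $\lambda$ and $t\le r$,
$$o_t(x)\le\varepsilon+M\Big(\alpha+\frac1{r-t+1}\Big).$$

*Proof.* Put $j=r-t+1$. For $0\le k<j$, (3) gives
$$\rho_t(R_{t+k})\ge\beta^k\rho_{t+k}(R_{t+k})\ge\beta^k(o_{t+k}(x)-\varepsilon)\ge\beta^k(o_t(x)-\varepsilon).$$
The left sides sum to at most $M$. Also $\sum_{k<j}\beta^k\ge j/(1+\alpha j)$, because $\beta^j\le1/(1+\alpha j)$. ∎

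## 3. Two examples

**The first term in Theorem 1(i) is optimal.** Let $1\le\ell<k$. On $\{0,\dots,2k\}$, make $0$ absorbing and let every other state $i$ move to $i-1$, except that $k$ moves uniformly to $\{k-\ell,\dots,k-1\}$. The hypotheses hold with $a=2k-\ell$, $b=2k$ and $\varepsilon=0$.

Take $\alpha=1/k$, $\lambda=\delta_{2k}$ and $t=k+1$, so that $d(t)=1$. Every row of $P^t$ equals $\lambda P^{t+j}$ for some $0\le j\le k$. Moreover $\operatorname{ov}(\lambda P^s,\lambda P^{s+i})\ge1-i/\ell$ for $s=t$, and hence for all $s\ge t$. By concavity, every $x$ satisfies
$$o_t(x)\ge\alpha\beta^{2k}\sum_{i=0}^{\ell-1}(1-i/\ell)\ge\frac{\ell}{32k}.$$
Since $\beta^t\ge1/16$, the error in (i) is at least $\ell/(512k)\ge\frac1{512}\frac{b-a}{a+2}$.

**Uniform cutoff does not imply the uniform version of (S3).** Let $Q$ have uniform cutoff at $T'\to\infty$, let $\alpha\to0$, and put $P=\beta I+\alpha Q$. By the law of large numbers, $P$ has uniform cutoff at $T=T'/\alpha$, and $\alpha T\to\infty$. But $P^j(x,x)\ge\beta^j$, so $\Omega_x(\alpha)\ge(\sum_j\alpha\beta^{2j})^2\ge1/4$.

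## 4. Cutoff under a moment of order $1+\eta$

This section proves Theorem 4(a) for the DCM. Put $N=\log n$ and take $n$ large. Constants depend only on $\Delta,C_0,\eta,A$, so all estimates are uniform over degree sequences satisfying (H). Write $\mathbf P_x$ for the law of the walk $(X_k)$ started at $x$ in the given graph.

We have $2n\le m\le\Delta n$. By the Hölder and Markov inequalities, for every vertex set $R$ and every $L\ge1$,
$$p(R)\le C(\#R/n)^{\eta/2},\qquad p\{v:d_v^->L\}\le CL^{-\eta}.\tag{6}$$

We reveal $\omega$ one tail at a time. While at most $m/2$ pairs have been revealed, a newly matched tail lands at $v$ with conditional probability at most $2p(v)$. This probability is at least $p(v)$ if no head of $v$ has been matched. In an exploration, a *collision* is a newly matched tail that lands at an already discovered vertex.

### 4.1 Local structure

Let $r=\lfloor\eta N/(20\log\Delta)\rfloor$. Let $V_*$ be the set of vertices from which distinct directed paths of length at most $r$ have distinct endpoints. Let $\kappa$ be the hitting time of $V_*$.

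**Lemma 7.** W.h.p., for all $x$, all integers $u\ge0$ and all $k\le r$,
$$\mathbf P_x(\kappa>u)\le Ce^{-cu},\qquad\mathbf P_x\big(\operatorname{dist}(x,X_k)<k-u\big)\le Ce^{-cu}.$$

*Proof.* *Few collisions.* A breadth-first search from $x$ to depth $2r$ matches at most $2\Delta^{2r}\le2n^{\eta/10}$ tails. By (6), $\max p\le Cn^{-\eta/2}$. With $K=\lceil4/\eta\rceil$, the probability of at least $K$ collisions is at most $(Cn^{\eta/5-\eta/2})^K=o(1/n)$. So w.h.p. every such search has at most $K$ collisions.

*No small closed sets.* Call a nonempty vertex set closed if no edge leaves it. In a minimal closed set $\{v_1,\dots,v_k\}$, each $v_i$ receives $j_i\ge1$ edges from the set, and $\sum_ij_i\ge2k$. For $k\le\Delta^{2K}$ there are $O(1)$ patterns of out-degrees and edges on the labels $1,\dots,k$. The expected number of copies of a given pattern is at most
$$\prod_{i=1}^k\sum_v(2p(v))^{j_i}\le C(\max p)^{\sum_i(j_i-1)}=o(1).$$
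So w.h.p. there is no closed set of size at most $\Delta^{2K}$.

*Reaching $V_*$.* Work on these two events. In the search from $x$, let $n_i$ be the number of vertices at depth $i$, and $c_i$ the number of collisions among their tails. The absence of small closed sets gives $n_i\ge1$ for $i\le2K$. Thus
$$n_{i+1}\ge2n_i-c_i\ge n_i+1-c_i,$$
and $n_{2K}\ge K+1$. One of the subtrees rooted at depth $2K$ therefore has no collision among its tails. Its root belongs to $V_*$. Hence $\mathbf P_x(\kappa\le2K)\ge\Delta^{-2K}$ for every $x$, and the Markov property gives the first bound.

*Distance.* For $j\le r$ and every $y$, it follows that
$$P^j(x,y)\le\mathbf P_x(\kappa>j/2)+2^{-j/2}\le Ce^{-cj}.$$
So the probability of using one of the at most $K$ collision edges during steps $u+1,\dots,r$ is at most $Ce^{-cu}$. Every other edge of the search increases the distance from $x$ by one. This gives the second bound. ∎

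We now fix parameters, in the following order.

- Put $\zeta=N^{-A-2}$ and $q=\zeta/N^2$.
- Choose an integer $u_0=O(\log N)$ for which the bounds in Lemma 7 are at most $\zeta$.
- Choose a constant $B$ such that $N^{-B\eta/2}\le q$ and $\Delta^{u_0}N^{-B/2}\le\zeta^2$.
- Choose an integer $h=O(\log N)$ such that $2^{-h/2}\le qN^{-3B-1}$.

Finally, set
$$\theta=N^{B+1}/n,\qquad L=N^{B/2},\qquad\chi=pP^h.$$

### 4.2 Smoothing

For a function $\xi$ on tails, let $\xi^\omega(v)$ be the sum of $\xi(e)$ over the tails $e$ matched to heads of $v$.

**Lemma 8.** Condition on any partial matching with at most $2nN^{-B}$ pairs. Fix a function $\xi$ on the unmatched tails with $0\le\xi\le\theta$ and $|\xi|\le1$. With conditional probability at least $1-n^{-2}$,
$$\big|\xi^\omega P^h-|\xi|\chi\big|\le\zeta.$$

*Proof.* **Step 1: reduction to small supports.** Let $\upsilon$ be the uniform law on unmatched tails. Then $\upsilon^\omega$ is the law of the vertex of a uniform unmatched head, so $|\upsilon^\omega-p|\le2q$. The function $f=\xi-|\xi|\upsilon$ has sum zero, and satisfies $|f|\le2$ and $\|f\|_\infty\le\theta$. It suffices to show that $|f^\omega P^h|=O(hq)$. We may assume $f\ne0$.

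Partition the vertices into at most $N^B$ blocks, each of size at most $2nN^{-B}$. Let $f_i^+$ and $f_i^-$ be the positive and negative parts of $f$, restricted to the tails of block $i$. Define
$$f_{ij}=\frac{|f_j^-|\,f_i^+-|f_i^+|\,f_j^-}{|f^+|}.$$
Each $f_{ij}$ has sum zero and sup norm at most $\theta$. Moreover $\sum_{i,j}f_{ij}=f$ and $\sum_{i,j}|f_{ij}|=|f|$. It is therefore enough to prove, for each $\psi=f_{ij}$, that with probability at least $1-n^{-3}$,
$$|\psi^\omega P^h|\le Chq|\psi|+CqN^{-2B}.\tag{7}$$

**Step 2: killing.** Let $R$ consist of blocks $i$ and $j$ together with the endpoints of all conditioned edges. Let $U=\{v\notin R:d_v^-\le L\}$. Since $\#R\le8nN^{-B}$, (6) gives $p(U^c)=O(q)$.

For an unmatched tail $e$ at a vertex of $R$, consider the walk that crosses $e$ and then makes $h$ further steps. Let $\Gamma_e(y)$ be the probability, given $\omega$, that all $h+1$ vertices it reaches lie in $U$ and that the last one is $y$. Put $\Gamma\psi=\sum_e\psi(e)\Gamma_e$. Then
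$$|\psi^\omega P^h|\le\Lambda:=|\Gamma\psi|+\sum_e|\psi(e)|\,(1-|\Gamma_e|).$$

Generate the matching along the walk. The walk can first land outside $U$ only through a newly matched tail. Hence $\mathbb E(1-|\Gamma_e|)\le2(h+1)p(U^c)=O(hq)$.

**Step 3: second moment.** Permute the heads assigned to the initially unmatched tails at $R$. This preserves the conditional law of $\omega$ and leaves all edges out of $U$ unchanged. Hence the vectors $\Gamma_e$ are exchangeable. So $\mathbb E\langle\Gamma_e,\Gamma_{e'}\rangle$ takes one value $a_1$ when $e=e'$ and one value $a_0\ge0$ when $e\ne e'$. Since $\psi$ has sum zero,
$$\mathbb E\|\Gamma\psi\|_2^2=(a_1-a_0)\|\psi\|_2^2\le a_1m\theta^2.$$

Here $a_1$ is the probability that two walks started through $e$, independent given $\omega$, both stay in $U$ and end at the same vertex. This requires one of two events.

- They make the same $h$ choices of tails. This has probability at most $2^{-h}$.
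- A newly matched tail lands at a previously visited vertex of $U$. This has probability at most $2(2h+1)^2L/m$.

Thus $a_1\le2^{1-h}$. By Cauchy–Schwarz,
$$\mathbb E|\Gamma\psi|\le\theta\sqrt{nma_1}=O(N^{B+1}2^{-h/2})=O(qN^{-2B}).$$
So $\mathbb E\Lambda$ is bounded by the right side of (7).

**Step 4: concentration.** Exchange the heads of two initially unmatched tails. Only paths that use one of these tails are affected. In any matching, a given tail lies on at most $(h+1)(L\Delta)^h$ of the paths counted by the vectors $\Gamma_e$. To see this, fix its position in the path. There are then at most $L$ choices for each backward step and at most $\Delta$ for each forward step.

Adding or removing one path changes each of the two terms of $\Lambda$ by at most $\theta$. Hence the exchange changes $\Lambda$ by at most
$$8(h+1)(L\Delta)^h\theta=n^{-1+o(1)},$$
because $(L\Delta)^h=\exp(O((\log\log n)^2))$.

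Reveal the remaining matching one tail at a time. The completions for two possible values of the next head are in bijection through one such exchange. So the Doob martingale of $\Lambda$ has at most $m$ increments, each bounded by $n^{-1+o(1)}$. Azuma's inequality gives
$$\mathbb P(\Lambda>\mathbb E\Lambda+n^{-1/3})\le\exp(-n^{1/3-o(1)}).$$
This proves (7). ∎

**Lemma 9.** W.h.p., $|\chi P-\chi|\le2\zeta$, and $\chi(R)\le2\zeta$ for every set $R$ with $\#R\le\Delta^{u_0}/\theta$.

*Proof.* Let $U=\{v:d_v^-\le L\}$. For a tail $e$ at $v$, set $\xi(e)=\mathbf 1_U(v)\,p(v)/d_v^+$, which is at most $\theta$. Then $\xi^\omega\le pP$ and $|\xi|=1-O(q)$. Lemma 8 with the empty partial matching gives the first claim.

Let $\chi'\le\chi$ be the law at time $h$ of the walk started from $p$ and killed outside $U$. As in Step 2, $\mathbb E(1-|\chi'|)=O(hq)$.

Generate two such walks one after the other. For both to survive and end at the same vertex, the second must visit the range of the first, which consists of at most $h+1$ vertices of $U$. Its first visit occurs either at time $0$ or through a newly matched tail. Hence $\mathbb E\|\chi'\|_2^2=O(h^2L/n)$.

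By Markov's inequality, w.h.p. $1-|\chi'|\le\zeta$ and $\|\chi'\|_2^2\le NL/n$. For $R$ as in the statement, it follows that
$$\chi(R)\le\zeta+\sqrt{\#R\cdot NL/n}\le\zeta+\sqrt{\Delta^{u_0}N^{-B/2}}\le2\zeta.\qquad∎$$

### 4.3 Forward exploration

Grow a tree from $x$ as follows. A tail $e$ at a tree vertex $v$ has *level* $\operatorname{depth}(v)+1$. Its *weight* is the product of $1/d_y^+$ over the vertices $y$ of the tree path from $x$ to $v$, including both ends. This is the probability that the walk follows that path and then chooses $e$.

Match the tails of weight greater than $\theta$, in order of level. When there is no collision, add the new edge and its endpoint to the tree. Tails of weight at most $\theta$ are left unmatched and are called *terminal*. Let $\xi_k^x$ equal the weight on the terminal tails of level $k$, and zero elsewhere.

The weights at level $k$ are at most $2^{-k}$ and sum to at most $1$. Hence there are at most $2N$ levels, and at most $2N/\theta=2nN^{-B}$ tails are matched.

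**Lemma 10.** There is an integer $g_0=O(\log N)$ such that w.h.p., for all $x\in V_*$ and all integers $0\le s\le2N$,
$$\sum_{k\le s}|\xi_k^x|\ge1-F(s-g_0)-2\zeta,\qquad\sum_{k>s}|\xi_k^x|\ge F(s+g_0)-2\zeta.$$

*Proof.* Choose integers $k_0,g_0=O(\log N)$ with
$$2^{k_0}\ge2N/\zeta^2,\qquad2^{g_0}\Delta^{-k_0-1}>N^{B+1}.$$
In particular $g_0\ge k_0+1$. Fix $x$, and condition on the exploration through level $k_0$. Suppose there has been no collision so far, which is necessarily the case if $x\in V_*$. The unmatched tails of the tree then all have level $k_0+1$. Their weights sum to $1$ and are at least $\Delta^{-k_0-1}$.

Let $I$ be either $[0,s]$ or $(s,\infty)$. Using the independent variables $Z_i$, define
$$\tau(z)=\min\{j\ge0:ze^{-S_j}\le\theta\},\qquad\varphi(k,z)=\mathbb P(k+\tau(z)\in I).$$
For $z\le\theta$ we have $\varphi(k,z)=\mathbf 1_{k\in I}$. For $z>\theta$,
$$\varphi(k,z)=\sum_vp(v)\,\varphi(k+1,z/d_v^+).\tag{8}$$

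At each later stage, let $Y$ be the sum of $z\varphi(k,z)$ over the unmatched tails of the current tree, where $k$ and $z$ denote the level and weight of the tail. The final value of $Y$ is $\sum_{k\in I}|\xi_k^x|$.

When a tail of level $k$ and weight $z$ is matched, its term is replaced by $z\varphi(k+1,z/d_v^+)$ if it lands at a new vertex $v$, and by $0$ otherwise. So the increment of $Y$ lies in an interval of predictable length $z$. Each new vertex $v$ is hit with probability at least $p(v)$. By (8) and (6), the conditional mean of the increment is at least $-z\,p(\text{tree})\ge-Cqz$.

Over all the remaining steps, $\sum z\le2N$ and $\sum z^2\le2^{-k_0}$, deterministically. The total drift is therefore at least $-\zeta$. By the Azuma–Hoeffding inequality with predictable ranges,
$$\mathbb P(Y_{\rm final}<Y_{\rm initial}-2\zeta)\le\exp(-2\zeta^22^{k_0})\le n^{-4}.$$

It remains to bound $Y_{\rm initial}$. This is an average of values $\varphi(k_0+1,z)$ with $\Delta^{-k_0-1}\le z\le1$.

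- If $S_j>N$, then $\tau(z)\le j$. So for $I=[0,s]$ we have $\varphi(k_0+1,z)\ge1-F(s-k_0-1)\ge1-F(s-g_0)$.
- If $S_{s+g_0}\le N$, then $S_s\le N-g_0\log2$, which implies $ze^{-S_s}>\theta$. So for $I=(s,\infty)$ we have $\varphi(k_0+1,z)\ge F(s+g_0)$.

A union bound over $x$ and $I$ completes the proof. ∎

### 4.4 Proof of Theorem 4(a) for the DCM

Given the exploration from $x$, the rest of the matching is uniform. By Lemma 8 and a union bound, w.h.p. the conclusion of that lemma holds for all $\xi_k^x$. Work on this event and on the events of Lemmas 7, 9 and 10. For all $j\ge0$ we then have
$$\big|(\xi_k^x)^\omega P^{h+j}-|\xi_k^x|\chi\big|\le\zeta+2j\zeta|\xi_k^x|.\tag{9}$$
Set $g=h+g_0+u_0$.

**Upper bound.** Let $x\in V_*$ and $t\le2N$. The events that the walk follows the tree and then crosses a given terminal tail are disjoint. Therefore
$$P^t(x,\cdot)\ge\psi:=\sum_{k\le t-h}(\xi_k^x)^\omega P^{t-k}.$$
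By (9), $\big|\psi-|\psi|\chi\big|\le6N\zeta$. Hence $\operatorname{ov}(P^t(x,\cdot),\chi)\ge|\psi|-6N\zeta$. Lemma 10 now gives
$$\|P^t(x,\cdot)-\chi\|\le F(t-h-g_0)+7N\zeta,$$
a bound that is trivial for $t<h$.

For arbitrary $x$, apply the Markov property at $\kappa$ and use $\mathbf P_x(\kappa>u_0)\le\zeta$. This gives
$$\|P^t(x,\cdot)-\chi\|\le F(t-g)+8N\zeta\qquad(t\le2N).\tag{10}$$

At $t_1=\lfloor2N\rfloor$ we have $F(t_1-g)=0$, because $Z_i\ge\log2>1/2$. By (10), any two rows of $P^{t_1}$ overlap, so $\pi$ is unique. Averaging (10) over $x\sim\pi$ gives $\|\pi-\chi\|\le8N\zeta$. Thus $D^x(t)\le F(t-g)+16N\zeta$ for $t\le t_1$, and by monotonicity for all $t$.

**Lower bound.** We may assume $t\le2N$, since otherwise $F(t+g)=0$. Let
$$R=\{y:P^t(x,y)\ge\theta\Delta^{-u_0}\}.$$
Then $\#R\le\Delta^{u_0}/\theta$, so Lemma 9 gives $\pi(R)\le2\zeta+8N\zeta$.

Consider the event that $\kappa\le u_0$ and that the walk then follows the tree grown from $X_\kappa$ to a terminal tail of level greater than $t$. By Lemma 10 it has probability at least $F(t+g_0)-3\zeta$. On this event, the first $t$ steps of the walk form a path of probability at least $\Delta^{-u_0}\theta$, so $X_t\in R$. Hence
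$$D^x(t)\ge P^t(x,R)-\pi(R)\ge F(t+g)-9N\zeta.$$

Since $N\zeta=N^{-A-1}$, part (a) follows. ∎

## 5. Completion of the proof of Theorem 4

**Transfer to the OCM.** First let every tail choose an independent uniform vertex. Conditionally on the in-degrees, this graph is a DCM.

The sum $\sum_v(d_v^-)^2$ equals $m$ plus twice the number of pairs of tails that choose the same vertex. The indicators of these pairs are pairwise independent, so their sum has mean and variance $O(n)$. Thus (H) holds w.h.p., with $\eta=1$ and a constant $C_0$ depending only on $\Delta$.

By Chebyshev's inequality, w.h.p. the laws of $d_V^+$ under $V\sim d^-/m$ and under uniform $V$ are within $O(n^{-1/3})$ in total variation. The corresponding functions $F$ both vanish for $t>2N$, so they differ by $O(Nn^{-1/3})$. Applying Section 4 with $A+1$ in place of $A$ shows that part (a) and Lemma 7 hold in this model, with $F$ defined from uniform $p$.

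The OCM is this model conditioned on the tails of each vertex making distinct choices. That event has probability at least $(1-\Delta^2/n)^n$, which is bounded away from zero. So part (a) and Lemma 7 hold w.h.p. in the OCM. The remaining parts are deterministic consequences of these two statements.

**Part (b).** By (a) and Hoeffding's inequality, there are integers $a<b$, both within $O(\sqrt{N\log N})$ of $T$, such that
$$\min_xD^x(a)\ge1-2/N,\qquad d(b)\le2/N.$$
Apply Theorem 1(i) with $\varepsilon=2/N$.

**Part (c).** For $t\ge r/2$, Theorem 1(ii) and (4) bound the error by
$$\frac{b-a}{t+1}+\frac4N=O\Big(\sqrt{\frac{\log N}{N}}\Big).$$

For $t<r/2$, use the sets $R_k=\{y:k-u\le\operatorname{dist}(x,y)\le k\}$, where $0\le k\le r$. Each vertex lies in at most $u+1$ of them. Lemmas 6 and 7 give
$$o_t(x)\le Ce^{-cu}+(u+1)(\alpha+2/r).$$
Taking $u=\lceil c^{-1}\log(4/(\alpha+1/N))\rceil$ yields
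$$o_t(x)=O\Big(\alpha\log\frac2\alpha+\frac{\log N}{N}\Big).$$
Also $1-D^x(t)\le2/N$, because $r\le T/20\le a$. Now (1) proves (c).

**Part (d).** Put $z=(t-T)/w$. Since $\mathbb E|Z_1-H|^3\le\sigma^2\log\Delta$, the Berry–Esseen theorem gives, for $T/2\le t\le2T$,
$$F(t)=\bar\Phi\big(z\sqrt{T/t}\big)+O(1/w).$$
In this range, replacing $z\sqrt{T/t}$ by $z$ costs at most $Cz^2e^{-z^2/4}\,w/T$. This is $O(1/w)$, because $w^2=O(T)$.

At the two ends of the range, $\bar\Phi(z)$ is within $O(w/T)$ of $1$ and of $0$ respectively. By monotonicity, $F(t)=\bar\Phi(z)+O(1/w)$ for all integers $t$.

Since $\bar\Phi$ is Lipschitz and $g=O(\log N)$, part (a) gives
$$D^x(t)=\bar\Phi\Big(\frac{t-T}{w}\Big)+O\Big(\frac{\log N}{w}\Big).$$
Combining this with (c) and $w=O(\sqrt N)$ proves (d). ∎
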